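\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\HS}{\BR^N_+}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\id}{\mathrm{id}}
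\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title[Compressible viscous flows in the half-space]{A short proof of $L_1$ local well-posedness for compressible viscous flows in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kuo and Shibata on the local well-posedness of the barotropic compressible Navier--Stokes equations in $\HS$, with the no-slip condition and data in $B^{s+1}_{q,1}\times B^s_{q,1}$. The Lam\'e operator is written as the Dirichlet Laplacian followed by an operator whose inverse is explicit. The variable density is handled by one weighted energy estimate, with no localization. Maximal $L_1$ regularity then follows from a dyadic decomposition of the initial value. Only textbook results are quoted. The proof covers $-1+N/q\le s<1/q$, $s>-1/2$, and the existence time depends on the initial density only through its norm and its lower bound.
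\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and $\HS=\{x=(x',x_N)\in\BR^N\mid x_N>0\}$. A barotropic viscous fluid which fills $\HS$ and adheres to its boundary is governed by
\begin{equation}\label{ns}
\left\{\begin{aligned}
\pd_t\rho+\dv(\rho\bv)&=0&&\text{in $\HS\times(0,T)$},\\
\rho(\pd_t\bv+\bv\cdot\nabla\bv)-L\bv+\nabla P(\rho)&=0&&\text{in $\HS\times(0,T)$},\\
\bv|_{\pd\HS}=0,\qquad(\rho,\bv)|_{t=0}&=(\rho_0,\bv_0).
\end{aligned}\right.
\end{equation}
Here $L=\alpha\Delta+\beta\nabla\dv$ is the Lam\'e operator, with constants $\alpha>0$ and $\alpha+\beta>0$, and $P\in C^\infty(0,\infty)$. Kuo and Shibata \cite{KS} proved that \eqref{ns} is locally well-posed in the class of maximal $L_1$ regularity in time. We give a short proof of their theorem, in the following slightly stronger form.

\begin{thm}\label{thm:main}
Assume that
\begin{equation}\label{range}
1<q<\infty,\qquad -1+\frac Nq\le s<\frac1q,\qquad s>-\frac12 .
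\end{equation}
Let $R\ge1$ and $\bv_0\in B^s_{q,1}(\HS)^N$. Then there is $T>0$ with the following property. For every $\rho_0=\rho_*+\tilde\rho_0$, where $\rho_*>0$ is a constant and
\begin{equation}\label{data}
\rho_0\ge 1/R\ \text{ in $\HS$},\qquad \rho_*+\|\tilde\rho_0\|_{B^{s+1}_{q,1}(\HS)}\le R,
\end{equation}
problem \eqref{ns} has exactly one solution in the class
\begin{equation}\label{class}
\begin{aligned}
\rho-\rho_0&\in L_1((0,T),B^{s+1}_{q,1}(\HS))\cap W^1_1((0,T),B^s_{q,1}(\HS)),\\
\bv&\in L_1((0,T),B^{s+2}_{q,1}(\HS)^N)\cap W^1_1((0,T),B^s_{q,1}(\HS)^N).
\end{aligned}
\end{equation}
Moreover, $\inf\rho>0$ and $\rho-\rho_*$ is bounded in time with values in $B^{s+1}_{q,1}(\HS)$.
\end{thm}

\begin{remark}
(1) Theorem \ref{thm:main} contains \cite[Theorem 1]{KS}. There it is assumed that either $N-1<q<2N$ and $-1+N/q\le s<1/q$, or $q\ge2N$ and $-N/q<s<1/q$. Both cases imply \eqref{range}. The density there lies in a small $B^{s+1}_{q,1}$ ball about a function $\eta_0$ with positive lower bound. Since $B^{s+1}_{q,1}\subset L_\infty$, such a ball satisfies \eqref{data} with a single $R$. We do not need $P'>0$. Nor do we need a compatibility condition on $\bv_0$, which in general has no trace because $s<1/q$.

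(2) The time $T$ depends on $\bv_0$. The statement in \cite{KS} mentions $T$ before $\bv_0$, but its proof chooses $T$ so that the linear solution issued from $\bv_0$ is small, and we read the statement accordingly. Our condition on $T$ is \eqref{choice} below.

(3) The revised version \cite{KS2} omits the bound $s>-N/q$ from the statement, although its product estimate requires that bound. We claim nothing for $s\le-1/2$.
\end{remark}

The proof in \cite{KS} starts from Kuo's Besov space estimates \cite{Kuo} for the constant coefficient resolvent problem and its $\lambda$-derivative. It freezes the density near boundary points, near interior points and at infinity, and patches the local solutions together. It then regularizes the density and treats the coupled system for $(\rho,\bv)$ by perturbation. We use none of these steps. They are replaced by three observations.
\begin{enumerate}
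\item On fields vanishing on $\pd\HS$ we have $L=(\alpha+\beta K)\Delta$, where $K$ is a singular integral operator with $K(K-1)(2K-1)=0$. Thus $\alpha+\beta K$ is inverted by a polynomial in $K$, in all the spaces we need at once.
\item The $L_q$ resolvent estimate for $\lambda\rho_0-L$ holds whenever $\rho_0$ is bounded above and below. This class of densities is invariant under dilations, so we may take $|\lambda|=1$. A weighted energy estimate then gives the result.
\item The $L_q$ semigroup alone yields maximal $L_1$ regularity in $B^s_{q,1}$. In this step the regularity of $\rho_0$ is used only to multiply by $\rho_0^{\pm1}$.
\end{enumerate}
The first two are proved in Section \ref{sec:2} and the third in Section \ref{sec:3}. Section \ref{sec:4} contains the fixed point argument and the return to Euler coordinates, including uniqueness in the class \eqref{class}.

\subsection{Problem reformulation}\label{sec:1.1}
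We write $(\nabla\bv)_{ij}=\pd_jv_i$, $(\Dv G)_i=\sum_j\pd_jG_{ij}$ and
\[
\BS(G,r)=\alpha G+(\beta\tr G-P(r))\BI ,
\]
so that $L\bv-\nabla P(\rho)=\Dv\BS(\nabla\bv,\rho)$. For a velocity $\bu$ in Lagrange coordinates, set
\[
X_\bu(x,t)=x+\int_0^t\bu(x,\tau)\d\tau,\quad F=\nabla X_\bu,\quad J=\det F,\quad \Cof F=J(F^{-1})^\top .
\]
In these coordinates the density is $\rho_0/J$, so $\bu$ is the only unknown. As Lemma \ref{lem:equiv} will show, \eqref{ns} becomes
\begin{equation}\label{lag}
\rho_0\pd_t\bu=\Dv\bigl\{\BS\bigl((\nabla\bu)F^{-1},\rho_0/J\bigr)\Cof F\bigr\},\qquad
\bu|_{\pd\HS}=0,\qquad \bu|_{t=0}=\bv_0 .
\end{equation}
Write $B^\mu=B^\mu_{q,1}(\HS)$. Let $D^{s+2}$ be the space of fields in $B^{s+2}$ with zero trace, normed as in Subsection \ref{sec:1.3}. Put
\begin{gather*}
Y_T=L_1((0,T),D^{s+2}),\qquad E_T=Y_T\cap W^1_1((0,T),B^s),\\
\|\bu\|_{E_T}=\|\bu\|_{Y_T}+\|\pd_t\bu\|_{L_1((0,T),B^s)}+\sup_{0\le t\le T}\|\bu(t)\|_{B^s}.
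\end{gather*}

\begin{thm}\label{thm:lag}
Assume \eqref{range}, and let $R\ge1$ and $\bv_0\in B^s$. There are $\delta>0$ and $T>0$ such that, for every $\rho_0$ satisfying \eqref{data} and every $T'\in(0,T]$, problem \eqref{lag} has exactly one solution $\bu\in E_{T'}$ with $\|\bu\|_{Y_{T'}}\le\delta$.
\end{thm}

\subsection{Short history}
Local existence for compressible viscous flows goes back to Nash \cite{Nash} in the whole space, and to Tani \cite{Tani} and Solonnikov \cite{Sol} in domains. Danchin \cite{D00} introduced critical Besov spaces into the subject. In \cite{D14} he solved the Lagrangian equations in $\BR^N$ by contraction, and our nonlinear argument follows his scheme. Danchin and Tolksdorf \cite{DT} treated bounded domains with $s=N/q-1$, by the theory of Da Prato and Grisvard \cite{DG} and a localization of the density. The half-space is the subject of \cite{KS,KS2,Kuo}, and domains with compact boundary that of \cite{KS3}.

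Each of our three observations has predecessors. The operator $K$ is a version of the Cosserat operator, for which the spectral values $0$, $1/2$ and $1$ are classical; see \cite{Mi,CCDL}. Passing from $L_2$ to $L_q$ by exponential weights is the method of Davies \cite{Da}. Estimate \eqref{DG} below is that of Da Prato and Grisvard, and its transfer to negative regularity is a simple case of the extrapolation used in \cite{DT}. The closest work in spirit is that of Xu \cite{Xu}. In the whole space he obtained maximal $L_1$ regularity for the Lam\'e system with a merely bounded density, through Gaussian kernel bounds and an abstract theorem on composite operators. Our contribution is to combine these ideas into a direct proof for the half-space, which needs no kernel bounds.

\subsection{Notation and standard facts}\label{sec:1.3}
We assume \eqref{range} throughout. It gives $q>N-1$, so that $q<2$ occurs only when $N=2$ and $s>0$. Function spaces are taken over $\HS$ unless indicated, and the same symbol serves for scalar, vector and matrix valued functions. We write $\|\cdot\|_p$ for the $L_p$ norm. Constants $C$ depend only on $N,q,s,\alpha,\beta,P,R$ and the regularity indices in the estimate at hand. Equations \eqref{ns} and \eqref{lag} are understood in $B^s$ for almost every $t$. All the Besov spaces used for time-dependent functions are separable, so strong measurability in $t$ follows from measurability in the sense of distributions.

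The space $B^\mu$ consists of the restrictions of elements of $B^\mu_{q,1}(\BR^N)$. Let
\[
\CM=\BR\oplus B^{s+1},\qquad\|c+f\|_\CM=|c|+\|f\|_{B^{s+1}} .
\]
Besides Mikhlin's theorem, the paraproduct estimates and the generation theorem for analytic semigroups, we use the following facts from \cite{BCD,T78,T83}.
\begin{itemize}
\item[(B1)] For $0<\theta<1$ we have $(W^k_q,W^{k+1}_q)_{\theta,1}=B^{k+\theta}_{q,1}$ on $\BR^N$, and $(B^{-\theta},B^\theta)_{1/2,1}=B^0$. Also, $f\in B^{\mu+1}$ if and only if $f,\nabla f\in B^\mu$, with equivalent norms.
\item[(B2)] Let $-1+1/q<\nu<1/q$. Then $C_0^\infty(\HS)$ is dense in $B^\nu$, and extension by zero is bounded into $B^\nu_{q,1}(\BR^N)$. The odd extension $f\mapsto f^o$ in $x_N$ is an isomorphism of $B^\nu$ onto the odd elements of $B^\nu_{q,1}(\BR^N)$.
\item[(B3)] Since $s+1\ge N/q$, the space $B^{s+1}$ is an algebra embedded in the continuous functions on $\overline{\HS}$ that vanish at infinity. If $g\in C^\infty(0,\infty)$ and $r\ge1$, the map $a\mapsto g(a)$ is bounded and Lipschitz from $\{a\in\CM\mid a\ge1/r,\ \|a\|_\CM\le r\}$ to $\CM$.
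\end{itemize}
In (B3), boundedness is \cite[Theorem 2.87]{BCD}. The Lipschitz bound follows from $g(a)-g(b)=(a-b)\int_0^1g'(b+\theta(a-b))\d\theta$.

Let $\Delta_j$, $j\ge0$, be the inhomogeneous dyadic blocks on $\BR^N$, with radial symbols, and set $f_j=(\Delta_jf^o)|_{\HS}$. Define
\begin{gather*}
W=\{\bu\in W^2_q\mid\bu|_{\pd\HS}=0\},\\
D^\mu=\Bigl\{f\in L_q\Bigm|\|f\|_{D^\mu}:=\sum_j2^{j\mu}\|f_j\|_q<\infty\Bigr\}\qquad(\mu>0).
\end{gather*}
For $\nu$ as in (B2), the sum $\sum_j2^{j\nu}\|f_j\|_q$ is an equivalent norm on $B^\nu$. Moreover, $D^{\nu+2}=\{u\in B^{\nu+2}\mid u|_{\pd\HS}=0\}$, and
\begin{equation}\label{lap}
1-\Delta\colon W\to L_q\quad\text{and}\quad1-\Delta\colon D^{\nu+2}\to B^\nu\quad\text{are isomorphisms},
\end{equation}
with $\Delta u^o=(\Delta u)^o$. Indeed, $(1-\Delta)^{-1}$ gains two derivatives on $\BR^N$ and preserves oddness. If $u\in W^2_q$ or $u\in B^{\nu+2}$ has zero trace, then $h=u-(1-\Delta)^{-1}((1-\Delta)u)^o|_{\HS}$ lies in $W^1_q$, has zero trace and solves $(1-\Delta)h=0$. Hence $h^o$ solves the same equation weakly in $\BR^N$, and $h=0$.

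Finally, define the open interval $\CI$ by
\[
\CI=\bigl(\max\{-1+1/q,\,-1-s\},\,1/q\bigr)\ \text{ if $q\ge2$},\qquad \CI=(0,1/q)\ \text{ if $q<2$}.
\]
By \eqref{range}, $s\in\CI$.

\begin{lem}\label{lem:prod}
If $\nu\in\CI$, then $\|af\|_{B^\nu}\le C\|a\|_\CM\|f\|_{B^\nu}$.
\end{lem}

\begin{proof}
We may assume that $a\in B^{s+1}$ and work with extensions to $\BR^N$. Write $af=T_af+T_fa+\mathcal R(a,f)$ and apply the paraproduct and remainder estimates \cite[Theorems 2.82 and 2.85]{BCD}. Since $a\in L_\infty$, the term $T_af$ lies in $B^\nu_{q,1}$, and so does $\mathcal R(a,f)$ if $\nu>0$. Since $f\in B^{\nu-N/q}_{\infty,\infty}$ and $\nu<N/q$, we have $T_fa\in B^{\nu+s+1-N/q}_{q,1}\subset B^\nu_{q,1}$. If $\nu\le0$, then $q\ge2$ and $\nu+s+1>0$, so $\mathcal R(a,f)\in B^{\nu+s+1}_{q/2,1}\subset B^\nu_{q,1}$. Each inclusion comes with the corresponding estimate.
\end{proof}

\section{Spectral analysis}\label{sec:2}

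This section proves the only resolvent estimate that we need.

\begin{thm}\label{thm:res}
Let $\eta$ be measurable, with $0<\rho_1\le\eta\le\rho_2$. If $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, then $\lambda\eta-L\colon W\to L_q$ is an isomorphism and
\[
|\lambda|\,\|\bv\|_q\le C\|(\lambda\eta-L)\bv\|_q\qquad(\bv\in W).
\]
The constant depends only on $N,q,\alpha,\beta,\rho_1,\rho_2$.
\end{thm}

We first reduce $L$ to the Laplacian. Let $\nabla\Delta^{-1}\dv$ be the Fourier multiplier on $\BR^N$ with symbol $\xi\otimes\xi/|\xi|^2$. Extending every component of $\bff$ oddly, set
\[
K\bff=(\nabla\Delta^{-1}\dv\bff^o)|_{\HS}.
\]
By Mikhlin's theorem and (B2), $K$ is bounded on $L_p$ for $1<p<\infty$ and on $B^\nu$ for $\nu\in\CI$. Since $\Delta\bu^o=(\Delta\bu)^o$, we have $K\Delta\bu=\nabla\dv\bu$, and hence
\begin{equation}\label{factor}
L\bu=(\alpha+\beta K)\Delta\bu\qquad(\bu\in W\ \text{or}\ \bu\in D^{\nu+2}).
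\end{equation}

\begin{lem}\label{lem:K}
We have $K(K-1)(2K-1)=0$. Consequently, on $L_q$ and on $B^\nu$ for $\nu\in\CI$, the operator $\alpha+\beta K$ has the bounded inverse $p(K)$, where $p$ is the polynomial of degree at most two that equals $(\alpha+\beta z)^{-1}$ at $z=0,1/2,1$.
\end{lem}

\begin{proof}
By density it suffices to prove the identity on $L_2$. For $\bff\in L_2$, the field $K\bff$ is curl free and $\dv K\bff=\dv\bff$ in $\HS$. Therefore $\bh=K\bff-K^2\bff\in L_2$ is curl free and divergence free. Take the Fourier transform in $x'$ and put $k=|\xi'|$. For almost every $\xi'$ we obtain
\[
\hat\bh(\xi',x_N)=c\,(i\xi',-k)\,e^{-kx_N}
\]
with a scalar $c=c(\xi')$. The function
\[
\hat\bw=-\frac{c\,x_N}{2k}\,(i\xi',-k)\,e^{-k|x_N|}
\]
is $C^1$ in $x_N\in\BR$, decays, and solves $(\pd_N^2-k^2)\hat\bw=\widehat{\bh^o}$. For $x_N>0$ we compute $(i\xi',\pd_N)\cdot\hat\bw=\frac12ce^{-kx_N}$. Applying $(i\xi',\pd_N)$ once more gives $K\bh=\bh/2$, which is the identity.

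The numbers $\alpha$, $\alpha+\beta/2$ and $\alpha+\beta$ are positive, so $p$ is well defined. The polynomial $(\alpha+\beta z)p(z)-1$ is divisible by $z(z-1)(2z-1)$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
A dilation of $x$ does not change the bounds on $\eta$, so we may assume $|\lambda|=1$. We claim that
\begin{equation}\label{apriori}
\|\bv\|_{W^2_q}\le C\|\bff\|_q,\qquad\text{where }\bff=(\lambda\eta-L)\bv,\quad\bv\in W.
\end{equation}
By density, we may take $\bv$ to be the restriction of an odd field in $C_0^\infty(\BR^N)$. From \eqref{lap}, \eqref{factor} and Lemma \ref{lem:K},
\begin{equation}\label{ell}
\|\bv\|_{W^2_q}\le C(\|L\bv\|_q+\|\bv\|_q)\le C(\|\bff\|_q+\|\bv\|_q).
\end{equation}
It remains to remove the last term. We extend $\bv$ and $\bff$ by zero.

Let $\omega(x)=e^{-\epsilon|x|}$ with $0<\epsilon\le1$. For $y\in\BR^N$ put $\omega_y=\omega(\cdot-y)$ and $\bz=\omega_y\bv$. With $(\cdot,\cdot)$ the inner product of $L_2$, let
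\[
a(\bu,\bw)=\alpha(\nabla\bu,\nabla\bw)+\beta(\dv\bu,\dv\bw).
\]
The vector $b=\nabla\omega_y/\omega_y$ satisfies $|b|\le\epsilon$, and
\[
\omega_y\nabla\bv=\nabla\bz-\bz\otimes b,\qquad\omega_y^{-1}\nabla(\omega_y^2\bv)=\nabla\bz+\bz\otimes b .
\]
Testing the equation with $\omega_y^2\bv$ therefore gives
\[
|\lambda(\eta\bz,\bz)+a(\bz,\bz)|\le|(\omega_y\bff,\bz)|+C\epsilon\|\bz\|_{W^1_2}^2 .
\]
Plancherel's theorem gives $\|\dv\bz\|_2\le\|\nabla\bz\|_2$, so $a(\bz,\bz)\ge\min\{\alpha,\alpha+\beta\}\|\nabla\bz\|_2^2$. Since $\operatorname{Re}\lambda\ge0$ and $|\lambda|=1$, the left side above is at least
\[
2^{-1/2}\{(\eta\bz,\bz)+a(\bz,\bz)\}\ge C^{-1}\|\bz\|_{W^1_2}^2 .
\]
Fix $\epsilon$ so small that the error term is absorbed. Let $r=\min\{q,2\}$. Then $W^1_2\subset L_{r'}$, because $r=2$ or $N=2$. H\"older's inequality yields
\begin{equation}\label{weight}
\|\omega_y\bv\|_2\le C\|\omega_y\bff\|_r=C\bigl\{(\omega^r*|\bff|^r)(y)\bigr\}^{1/r}.
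\end{equation}

For $0<d\le1$, let $\bv_d(y)$ be the mean of $\bv$ over the ball of radius $d$ about $y$. Then $|\bv_d(y)|\le Cd^{-N/2}\|\omega_y\bv\|_2$. By \eqref{weight} and Young's inequality in $L_{q/r}(\BR^N)$, we get $\|\bv_d\|_q\le Cd^{-N/2}\|\bff\|_q$. Hence
\[
\|\bv\|_q\le\|\bv-\bv_d\|_q+\|\bv_d\|_q\le d\|\nabla\bv\|_q+Cd^{-N/2}\|\bff\|_q .
\]
Inserting this in \eqref{ell} and choosing $d$ small proves \eqref{apriori}.

The estimate holds uniformly for the operators
\[
\lambda(1-\tau+\tau\eta)-\alpha\Delta-\tau\beta\nabla\dv,\qquad0\le\tau\le1 .
\]
For $\tau=0$ the operator is an isomorphism, by odd extension and Mikhlin's theorem. By the method of continuity, so is the operator for $\tau=1$.
\end{proof}

\section{The semigroup and its $L_1$ estimate}\label{sec:3}

Let $\rho_0$ satisfy \eqref{data}. We now solve
\begin{equation}\label{lin}
\rho_0\pd_t\bu-L\bu=\bff,\qquad\bu|_{\pd\HS}=0,\qquad\bu|_{t=0}=\bu_0 .
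\end{equation}

\begin{thm}\label{thm:mr}
There are $T_0\in(0,1]$ and $C$, depending on $\rho_0$ only through $R$, with the following property. For $T\le T_0$, $\bu_0\in B^s$ and $\bff\in L_1((0,T),B^s)$, problem \eqref{lin} has a unique solution $\bu\in E_T$, and
\begin{equation}\label{mr}
\|\bu\|_{E_T}\le C\bigl(\|\bu_0\|_{B^s}+\|\bff\|_{L_1((0,T),B^s)}\bigr).
\end{equation}
\end{thm}

Set
\[
M=\rho_0^{-1}(\alpha+\beta K),\qquad A=M(1-\Delta)=M-\rho_0^{-1}L .
\]
By (B3) and Lemmas \ref{lem:prod} and \ref{lem:K}, $M$ is an automorphism of $L_q$ and of $B^\nu$ for $\nu\in\CI$. By \eqref{lap},
\begin{equation}\label{iso}
A\colon W\to L_q\quad\text{and}\quad A\colon D^{\nu+2}\to B^\nu\quad(\nu\in\CI)\quad\text{are isomorphisms}.
\end{equation}
In each case the inverse is $(1-\Delta)^{-1}p(K)\rho_0$. Theorem \ref{thm:res} and the boundedness of $M$ give $\|\lambda(\lambda+A)^{-1}\|_{\mathcal L(L_q)}\le C$ for $\operatorname{Re}\lambda\ge C$. So $-A$, with domain $W$, generates an analytic semigroup $S(t)$ on $L_q$ (see \cite[Propositions 2.1.1 and 2.1.11]{Lu}), and
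\begin{equation}\label{analytic}
\|A^kS(t)\|_{\mathcal L(L_q)}\le Ct^{-k}\qquad(0<t\le1,\ k=0,1,2).
\end{equation}

\begin{lem}\label{lem:L1}
For $\nu\in\CI$ and $\bg\in W$,
\[
\int_0^1\|S(t)\bg\|_{D^{\nu+2}}\d t\le C\|\bg\|_{B^\nu}.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{DG}
\int_0^1\|AS(t)\bg\|_{D^\mu}\d t\le C\|\bg\|_{D^\mu}\qquad(0<\mu<2,\ \bg\in D^\mu).
\end{equation}
For $\bh\in W$ we have $\|\bh_j\|_q\le C\min\{\|\bh\|_q,4^{-j}\|A\bh\|_q\}$ by \eqref{iso}. Summing over $j$ gives
\[
\|\bh\|_{D^\mu}\le C\|\bh\|_q^{1-\mu/2}\|A\bh\|_q^{\mu/2}.
\]
The dyadic pieces of $\bg$ lie in $W$ and satisfy $\|A\bg_j\|_q\le C4^j\|\bg_j\|_q$. Taking $\bh=AS(t)\bg_j$ and using \eqref{analytic}, we find
\[
\|AS(t)\bg_j\|_{D^\mu}\le Ct^{-\mu/2}\min\{4^j,t^{-1}\}\,\|\bg_j\|_q .
\]
The integral of the right side over $t>0$ is $C2^{j\mu}\|\bg_j\|_q$. Summing over $j$ proves \eqref{DG}.

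If $\nu>0$, then $\|S(t)\bg\|_{D^{\nu+2}}\le C\|AS(t)\bg\|_{D^\nu}$ by \eqref{iso}, and we apply \eqref{DG} with $\mu=\nu$.

If $\nu<0$, we write $S(t)\bg=AS(t)A^{-1}\bg$. We apply \eqref{DG} to $A^{-1}\bg$ with $\mu=\nu+2$, and then \eqref{iso}.

If $\nu=0$, choose $\sigma>0$ with $\pm\sigma\in\CI$. For every $j$,
\[
\|\bh\|_{D^2}\le2^{-j\sigma}\|\bh\|_{D^{2+\sigma}}+2^{j\sigma}\|\bh\|_{D^{2-\sigma}} .
\]
The two cases already proved give $\int_0^1\|S(t)\bg_j\|_{D^2}\d t\le C\|\bg_j\|_q$, and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mr}]
Let $T\le1$, and consider first
\begin{equation}\label{abs}
\pd_t\bu+A\bu=\bff,\qquad\bu(0)=\bu_0 .
\end{equation}
For $\bu_0\in W$ and $\bff\in C_0^\infty((0,T),W)$, a solution is
\[
\bu(t)=S(t)\bu_0+\int_0^tS(t-\tau)\bff(\tau)\d\tau .
\]
Lemma \ref{lem:L1} and Fubini's theorem bound $\|\bu\|_{Y_T}$ by the right side of \eqref{mr}. The equation then bounds $\pd_t\bu$, and integration in time bounds $\sup_t\|\bu(t)\|_{B^s}$. By density, \eqref{abs} has a solution satisfying \eqref{mr} for all data.

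If $\bu\in E_T$ solves \eqref{abs} with zero data, then $\bz=A^{-1}\bu$ lies in $W^1_1((0,T),L_q)\cap L_1((0,T),W)$ and solves the same problem. Hence $S(t-\tau)\bz(\tau)$ is constant in $\tau$, and $\bz=0$. This proves uniqueness for \eqref{abs}.

Problem \eqref{lin} is \eqref{abs} with right side $\rho_0^{-1}\bff+M\bu$. Since
\[
\|M\bu\|_{L_1((0,T),B^s)}\le CT\|\bu\|_{E_T},
\]
a Neumann series completes the proof when $T_0$ is small.
\end{proof}

For the datum $\bv_0$ of Theorem \ref{thm:main}, define
\[
\kappa(T)=\inf\bigl\{\|\bv_0-\bg\|_{B^s}+T\|\bg\|_{D^{s+2}}\bigm|\bg\in D^{s+2}\bigr\}.
\]
This function is nondecreasing and independent of $\rho_0$. It tends to $0$ as $T\to0$, because $D^{s+2}$ is dense in $B^s$. If $\bu$ solves \eqref{lin} with $\bu_0=\bv_0$, then $\bu-\bg$ solves it with data $\bv_0-\bg$ and $\bff+L\bg$. Thus \eqref{mr} implies
\begin{equation}\label{small}
\|\bu\|_{Y_T}\le C\bigl(\kappa(T)+\|\bff\|_{L_1((0,T),B^s)}\bigr).
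\end{equation}

\section{Proofs of Theorems \ref{thm:lag} and \ref{thm:main}}\label{sec:4}

Fix $\delta_0\in(0,1/2]$ so small that $\|\zeta\|_{D^{s+2}}\le\delta_0$ implies $|\nabla\zeta|\le1/2$ everywhere, in the operator norm. For such $\zeta$, put $F=\BI+\nabla\zeta$ and $J=\det F$, so that $2^{-N}\le J\le2^N$. By (B3), the quantities $F^{\pm1}$, $J^{\pm1}$ and $P(\rho_0/J)$ are bounded Lipschitz functions of $\zeta$ with values in $\CM$.

\begin{proof}[Proof of Theorem \ref{thm:lag}]
For a matrix $G$, write
\[
\BS(GF^{-1},\rho_0/J)\Cof F=\alpha G+\beta(\tr G)\BI+\Gamma(\zeta)G-\Pi(\zeta),
\]
where $\Pi(\zeta)=P(\rho_0/J)\Cof F$. Here $\Gamma(\zeta)$ is a linear map on matrices, its coefficients are polynomials in $\nabla\zeta$ and $1/J$, and $\Gamma(0)=0$. So $\Gamma$ and $\Pi$ are also bounded and Lipschitz with values in $\CM$.

Let $\delta\le\delta_0$, $T\le T_0$ and $\|\bu\|_{Y_T}\le\delta$. The displacement $\zeta_\bu(t)=\int_0^t\bu\d\tau$ is linear in $\bu$ and satisfies $\sup_t\|\zeta_\bu(t)\|_{D^{s+2}}\le\|\bu\|_{Y_T}$. Equation \eqref{lag} reads
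\[
\rho_0\pd_t\bu-L\bu=\CN(\bu):=\Dv\{\Gamma(\zeta_\bu)\nabla\bu-\Pi(\zeta_\bu)\}.
\]
Since $\CM$ is an algebra and $\Dv\colon\CM\to B^s$ is bounded, any $\bu,\bu'$ in the ball of radius $\delta$ of $Y_T$ satisfy
\begin{align*}
\|\CN(\bu)\|_{L_1((0,T),B^s)}&\le C(\delta^2+T),\\
\|\CN(\bu)-\CN(\bu')\|_{L_1((0,T),B^s)}&\le C(\delta+T)\|\bu-\bu'\|_{Y_T}.
\end{align*}
Let $\Psi(\bu)\in E_T$ be the solution of \eqref{lin} with data $\bv_0$ and $\CN(\bu)$. By \eqref{small} and \eqref{mr}, there is a constant $C_1$ such that
\begin{align*}
\|\Psi(\bu)\|_{Y_T}&\le C_1(\kappa(T)+\delta^2+T),\\
\|\Psi(\bu)-\Psi(\bu')\|_{Y_T}&\le C_1(\delta+T)\|\bu-\bu'\|_{Y_T}.
\end{align*}
Choose $\delta$, and then $T\le T_0$, so that
\begin{equation}\label{choice}
\delta=\min\{\delta_0,1/(4C_1)\},\qquad C_1(\kappa(T)+T)\le\delta/2 .
\end{equation}
Then $\Psi$ is a contraction of the closed ball of radius $\delta$ into itself. Its fixed points are exactly the solutions of \eqref{lag} in that ball. The same holds with any $T'\le T$ in place of $T$.
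\end{proof}

To return to Euler coordinates we need two lemmas.

\begin{lem}\label{lem:comp}
Let $\|\zeta\|_{D^{s+2}}\le\delta_0$. Then $X=\id+\zeta$ is a $C^1$ diffeomorphism of $\HS$ that fixes every boundary point. The map $U\colon f\mapsto f\circ X$ is an automorphism of $B^s$, $B^{s+1}$ and $D^{s+2}$, and the norms of $U^{\pm1}$ are at most $C$.
\end{lem}

\begin{proof}
The zero extension of $\zeta$ has Lipschitz constant at most $1/2$. So $X$ extends to a bi-Lipschitz map of $\BR^N$ onto itself that is the identity for $x_N\le0$. This gives the first assertion, and shows that $U$ is an automorphism of $L_p(\BR^N)$ and $W^1_p(\BR^N)$ for $1<p<\infty$.

The adjoint of $U^{-1}$ is $JU$. Hence $JU$ is an automorphism of $L_q(\BR^N)$ and $W^{-1}_q(\BR^N)$. By (B1) and (B2), for $\nu\in\CI$, the map $U$ is an automorphism of $B^\nu$ if $\nu>0$, and $JU$ is one if $\nu<0$. Lemma \ref{lem:prod} removes the factor $J$. If $0\in\CI$, interpolation gives the case $\nu=0$. This settles $B^s$, on which $U$ is understood as the continuous extension from $C_0^\infty(\HS)$.

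For smooth $f$ we have
\[
\nabla(Uf)=(U\nabla f)F,\qquad\nabla(U^{-1}f)=U^{-1}((\nabla f)F^{-1}).
\]
Multiplication by $F^{\pm1}$ is bounded on $B^s$ and on $B^{s+1}$. By (B1) and density, the assertion passes from $B^s$ to $B^{s+1}$, and then to $B^{s+2}$. The trace is unchanged.
\end{proof}

\begin{lem}\label{lem:equiv}
Let $\|\bu\|_{Y_T}\le\delta_0$, $X=X_\bu$ and $\bv=\bu\circ X^{-1}$, the composition being taken at each fixed time. Then $\bu$ belongs to $E_T$ and solves \eqref{lag} if and only if there is $\rho$ such that $(\rho,\bv)$ solves \eqref{ns} in the class \eqref{class}. In that case $\rho=(\rho_0/J)\circ X^{-1}$.
\end{lem}

\begin{proof}
\emph{The time derivative.} By Lemma \ref{lem:comp}, $\bv\in Y_T$. The maps $X$ and $X^{-1}$ are $C^1$ in space and absolutely continuous in time, with
\[
\pd_tX=\bv\circ X,\qquad\pd_tX^{-1}=-(\nabla X^{-1})\bv .
\]
For $f$ smooth in $x$ and of class $W^1_1$ in $t$, the chain rule gives
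\begin{equation}\label{chain}
\begin{aligned}
\pd_t(f\circ X)&=(\pd_tf+\bv\cdot\nabla f)\circ X,\\
\pd_t(f\circ X^{-1})&=(\pd_tf)\circ X^{-1}-\bv\cdot\nabla(f\circ X^{-1}).
\end{aligned}
\end{equation}
Suppose that $\bu$ or $\bv$ lies in $E_T$. In both cases $\bv\in L_\infty((0,T),B^s)$. By Lemma \ref{lem:prod}, the map $f\mapsto\bv\cdot\nabla f$ is then bounded from $Y_T$ to $L_1((0,T),B^s)$. Apply the first formula to $\sum_{j\le n}\bv_j$ if $\bv\in E_T$, and the second to $\sum_{j\le n}\bu_j$ if $\bu\in E_T$. These dyadic sums converge in $E_T$, so Lemma \ref{lem:comp} lets us pass to the limit. We conclude that $\bu\in E_T$ if and only if $\bv\in E_T$, and that then
\begin{equation}\label{material}
\bu(0)=\bv(0),\qquad\pd_t\bu=(\pd_t\bv+\bv\cdot\nabla\bv)\circ X .
\end{equation}

\emph{The continuity equation.} Let $\rho=(\rho_0/J)\circ X^{-1}$. Then $\inf\rho>0$, and $\rho-\rho_*$ is bounded in $B^{s+1}$. For $\psi\in C_0^\infty(\HS)$ we have $\int\rho\psi=\int\rho_0\,\psi\circ X$, and by \eqref{chain} its time derivative is $\int\rho\bv\cdot\nabla\psi$. Thus $\rho(0)=\rho_0$ and
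\[
\pd_t\rho=-\dv(\rho\bv)\in L_1((0,T),B^s),
\]
so $\rho$ is in the class \eqref{class}.

Conversely, let $\rho$ be any solution of the continuity equation in that class with $\rho(0)=\rho_0$. Put $\phi=\psi\circ X^{-1}$. It is bounded in $B^{s+2}$ and supported in a fixed compact subset of $\HS$. Moreover, $\pd_t\phi=-\bv\cdot\nabla\phi\in L_1((0,T),B^{s+1})$. By Lemma \ref{lem:prod},
\[
\rho\phi\in W^1_1((0,T),B^s),\qquad\pd_t(\rho\phi)=-\dv(\rho\phi\bv).
\]
Hence $\int\rho\phi=\int\rho_0\psi$ for every $\psi$, which means $J\,(\rho\circ X)=\rho_0$.

\emph{The momentum equation.} For matrix fields $G\in\CM$ we have Piola's identity
\[
J\,(\Dv G)\circ X=\Dv\{(G\circ X)\Cof F\}.
\]
For smooth $G$ it follows by pairing with a test function and changing variables, and the general case follows by density. Now apply the automorphism $JU$ of $B^s$ to the equation
\[
\rho(\pd_t\bv+\bv\cdot\nabla\bv)=\Dv\BS(\nabla\bv,\rho).
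\]
By \eqref{material}, $J\,(\rho\circ X)=\rho_0$ and $(\nabla\bv)\circ X=(\nabla\bu)F^{-1}$, the result is the equation in \eqref{lag}. The two equations are therefore equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:lag} and Lemma \ref{lem:equiv} give a solution with all the stated properties, on the interval fixed by \eqref{choice}.

To prove uniqueness, let $(\rho,\bv)$ be any solution in the class \eqref{class}. We show that for a short time it arises from Lemma \ref{lem:equiv}. With $C$ from Lemma \ref{lem:comp}, choose $T'\le T$ so small that
\[
C\|\bv\|_{Y_{T'}}\le\delta,\qquad\int_0^{T'}\|\nabla\bv\|_\infty\d t\le\frac12 .
\]
Consider the Picard iterates for the flow of $\bv$:
\[
\zeta^{0}=0,\qquad\zeta^{n+1}(t)=\int_0^t\bv(\tau)\circ(\id+\zeta^n(\tau))\d\tau .
\]
By the first condition and induction, $\|\zeta^n(t)\|_{D^{s+2}}\le\delta$. By the second, $\zeta^n$ converges uniformly to some $\zeta$. The dyadic pieces then converge pointwise, and Fatou's lemma gives $\|\zeta(t)\|_{D^{s+2}}\le\delta$. So $\bu=\bv\circ(\id+\zeta)$ satisfies $\|\bu\|_{Y_{T'}}\le\delta$ and $X_\bu=\id+\zeta$. By Lemma \ref{lem:equiv}, $\bu$ solves \eqref{lag} and determines $(\rho,\bv)$. By Theorem \ref{thm:lag}, any two solutions with the same data therefore agree near $t=0$.

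Finally, let $[0,t_0]$ be the largest interval on which $(\rho,\bv)$ agrees with the solution constructed above. It is closed because $\rho-\rho_*$ and $\bv$ are continuous in $B^s$. We have $\bv(t_0)\in B^s$, and $\rho(t_0)$ satisfies \eqref{data} with some larger $R$. If $t_0<T$, the local uniqueness just proved applies at $t_0$ and contradicts maximality. Hence $t_0=T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CCDL} M. Costabel, M. Crouzeix, M. Dauge and Y. Lafranche, \emph{The inf-sup constant for the divergence on corner domains}, arXiv:1402.3659.

\bibitem{D00} R. Danchin, \emph{Global existence in critical spaces for compressible Navier--Stokes equations}, Invent. Math. \textbf{141} (2000), 579--614.

\bibitem{D14} R. Danchin, \emph{A Lagrangian approach for the compressible Navier--Stokes equations}, Ann. Inst. Fourier \textbf{64} (2014), 753--791.

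\bibitem{DT} R. Danchin and P. Tolksdorf, \emph{Critical regularity issues for the compressible Navier--Stokes system in bounded domains}, Math. Ann. \textbf{387} (2023); arXiv:2201.03823.

\bibitem{DG} G. Da Prato and P. Grisvard, \emph{Sommes d'op\'erateurs lin\'eaires et \'equations diff\'erentielles op\'erationnelles}, J. Math. Pures Appl. \textbf{54} (1975), 305--387.

\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{Kuo} J.-C. Kuo, \emph{Maximal $L_1$-regularity for the linearized compressible Navier--Stokes equations}, arXiv:2403.01424.

\bibitem{KS} J.-C. Kuo and Y. Shibata, \emph{$L_1$ approach to the compressible viscous fluid flows in the half-space}, arXiv:2311.12331.

\bibitem{KS2} J.-C. Kuo and Y. Shibata, revised version of \cite{KS}, arXiv:2311.15219; see also Algebra i Analiz \textbf{36} (2024), no.~3, 103--151.

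\bibitem{KS3} J.-C. Kuo and Y. Shibata, \emph{$L_1$ approach to the compressible viscous fluid flows in general domains}, arXiv:2407.12252.

\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{Mi} S. G. Mikhlin, \emph{The spectrum of a family of operators in the theory of elasticity}, Russian Math. Surveys \textbf{28} (1973), no.~3, 45--88.

\bibitem{Nash} J. Nash, \emph{Le probl\`eme de Cauchy pour les \'equations diff\'erentielles d'un fluide g\'en\'eral}, Bull. Soc. Math. France \textbf{90} (1962), 487--497.

\bibitem{Sol} V. A. Solonnikov, \emph{Solvability of the initial-boundary-value problem for the equations of motion of a viscous compressible fluid}, J. Soviet Math. \textbf{14} (1980), 1120--1133.

\bibitem{Tani} A. Tani, \emph{On the first initial-boundary value problem of compressible viscous fluid motion}, Publ. Res. Inst. Math. Sci. \textbf{13} (1977), 193--253.

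\bibitem{T78} H. Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

\bibitem{T83} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{Xu} H. Xu, \emph{Gaussian bounds of fundamental matrix and maximal $L^1$ regularity for Lam\'e system with rough coefficients}, arXiv:2104.12251.

\end{thebibliography}

\end{document}
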